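\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}
\title{Global Freezing and the Limits of Universality at the Critical Line of Random Threshold Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the annealed critical connectivity $K_c$ of Random Threshold Networks (RTN) with large thresholds marks the boundary of global order in networks with fixed wiring. For any $\alpha>2/3$, any threshold distribution with sufficiently large $K_c$, and mean connectivity up to $K_c-K_c^{\alpha}$, all $2^N$ initial states reach one common configuration in $O(\ln^2N)$ steps, apart from a set of nodes whose size is bounded in probability. Above $K_c$, with probability bounded away from zero, a positive fraction of the nodes is active on every attractor. We also determine when the law $K_c\sim h^2/(2\ln h)$, found by Rohlf for mean absolute threshold $h$, is universal. It holds for all threshold distributions of variance at most $v=o(h^2)$ if and only if $v\le(1+o(1))h\sqrt{\pi\ln h}$. Beyond this point the smallest critical connectivity is asymptotic to $\pi h^4/(2v^2)$. In particular, the proposed universality fails for $v=h^\beta$ with $1<\beta<2$.
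\end{abstract}
\maketitle

\section{Introduction}

Random networks of binary elements, introduced by Kauffman as models of gene regulation \cite{Kauffman}, can be frozen or chaotic. The boundary between the phases is usually located with the annealed approximation \cite{DP}: the wiring is redrawn at each step, and one asks whether a flipped node damages on average more or fewer than one other node. For Random Threshold Networks (RTN) with zero threshold this was done in \cite{Kuerten,RB}. Rohlf \cite{Rohlf} treated non-zero and node-dependent thresholds. He obtained the critical connectivity $K_c\sim h^2/(2\ln h)$ for large mean absolute threshold $h$, and argued that this law is shared by all threshold distributions with variance $h^\beta$, $\beta<2$. Later work examined variants with states $0$ and $1$ \cite{Szejka,Zanudo}, for some of which the annealed prediction disagrees with simulations.

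Much less is proved about networks with fixed (quenched) wiring. Lynch showed for general Boolean ensembles that, from a given initial state, a typical node freezes when the mean damage is at most one \cite{Lynch,Schober}. For two-input networks he also bounded the cycle length in the ordered phase \cite{Lynch93}. Seshadhri {\em et al.} confirmed the annealed growth of damage over logarithmic times \cite{Seshadhri}. Moment calculations describe the cycles of each fixed length \cite{ST,KPST}, and Marcus {\em et al.} recently found in this way, for several models, that the fixed points of the frozen phase form a single cluster \cite{Marcus}. These results do not exclude long attractors with small basins in an RTN.

The usual way to control all initial states is to grow a frozen core from the nodes with constant update functions \cite{Flyvbjerg,KMD}. M\"oller and Drossel showed that this construction stalls in critical biased networks with more than four inputs, although their simulations from sampled initial states still indicate a common core \cite{MD}. The same difficulty arises in RTN. A node with threshold $h$ is constant only if it has at most $h$ inputs. Such nodes are exponentially rare once the connectivity exceeds $2h$, far below $K_c$.

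In this paper we first find the exact range of variances over which the scaling of \cite{Rohlf} is universal, which is much smaller than proposed there. We then prove our main result: for large $K_c$ and any threshold distribution, the quenched network freezes into the same configuration from {\em every} initial state, at connectivities up to $(1-o(1))K_c$. To our knowledge, freezing uniformly in the initial state has not been proved before for RTN near the critical line. Last, we show that such freezing fails above $K_c$. The proofs are given in the appendices.

\section{Random Threshold Networks}

We use the model of \cite{Rohlf}. There are $N$ spins $\sigma_i=\pm1$. The weights $c_{ij}$, including $c_{ii}$, are independent. Each equals $+1$ or $-1$ with probability $K/(2N)$ apiece, and is zero otherwise. The absolute thresholds $H_i\in\{0,1,2,\dots\}$ are independent copies of a random variable $H$, and are independent of the weights. All nodes are updated in parallel by the map
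\begin{equation}
F_i(\sigma)=\sgn Y_i(\sigma),\qquad Y_i(\sigma)=\sum_j c_{ij}\sigma_j-H_i-\tfrac12 .
\end{equation}
The term $\frac12$ implements the convention that ties give $-1$. Weights and thresholds are drawn once and kept. We let $N\to\infty$ with $K$ and the distribution of $H$ fixed, and write $\langle\cdot\rangle$ for expectation.

In a given state, the summed input of a node converges in law to $S_K$, the difference of two independent Poisson variables of mean $K/2$. Its distribution is
\begin{equation}
q_j(K)=P(S_K=j)=e^{-K}I_j(K),
\end{equation}
with $I_j$ the modified Bessel function. Flipping one input changes the output exactly when the other inputs sum to $H$ or $H+1$. The mean damage after one step is therefore
\begin{equation}\label{lambda}
\lambda(K)=\langle\lambda_H(K)\rangle,\qquad \lambda_j(K)=K\,[q_j(K)+q_{j+1}(K)],
\end{equation}
which sums the series given in \cite{Rohlf}. By Lemma \ref{mono} in Appendix \ref{appA}, $\lambda(K)/\sqrt K$ is increasing. Hence the equation $\lambda(K_c)=1$ has a unique solution $K_c$.

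\section{Locating the critical line}

\subsection{Uniform threshold}

Put $K_*=h^2/(2\ln h)$. If $H\equiv h$, Eq.~(\ref{lambda}) gives (Appendix \ref{appB})
\begin{equation}\label{lambert}
K_c=\frac{(h+\frac12)^2}{W\!\left(2(h+\frac12)^2/\pi\right)}+O(\ln h),\qquad h\to\infty,
\end{equation}
where $W$ is the Lambert function. The leading term is $K_*$, as in \cite{Rohlf}. The slowly decaying corrections observed there are contained in $W$.

\subsection{Distributed thresholds and universal scaling}

\begin{theorem}\label{univ}
Let $h\to\infty$ and $1\le v=o(h^2)$. Over all threshold distributions with mean $h$ and variance at most $v$,
\begin{equation}
\sup K_c\sim\frac{h^2}{2\ln h},\qquad
\inf K_c\sim\min\left\{\frac{h^2}{2\ln h},\ \frac{\pi h^4}{2v^2}\right\}.
\end{equation}
Thus $K_c\sim K_*$ holds throughout this class if and only if $\limsup v/(h\sqrt{\pi\ln h})\le1$.
\end{theorem}

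For $v=h^\beta$, universality holds when $\beta\le1$. When $1<\beta<2$, the critical connectivity can be as small as $(\pi/2)h^{4-2\beta}$. For example, giving threshold zero to a fraction $h^{-1/2}$ of the nodes produces a variance of order $h^{3/2}$ and makes $K_c$ linear in $h$.

The argument of \cite{Rohlf} adds the threshold variance to the variance of a Gaussian input. However, criticality is decided in the far tail of that Gaussian, where a few nodes with low thresholds can dominate. The proof in Appendix \ref{appB} also gives $K_c\sim K_*$ whenever $P(|H-h|>\delta h)=O(1/h)$ for every $\delta>0$. This covers the Poisson and Gaussian families tested in \cite{Rohlf}.

\subsection{Freezing below the critical line}

The condition $\lambda<1$ concerns one step of a typical perturbation of a typical state. Our main theorem turns it into a statement about all states and all later times.

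\begin{theorem}\label{freeze}
For every $\alpha\in(2/3,1)$ there is a $K_0$ with the following property. Take any threshold distribution with $K_c\ge K_0$, and any $K$ with
\begin{equation}
1\le K\le K_c-K_c^{\alpha}.
\end{equation}
There are $C,\gamma>0$, depending only on $\alpha$ and $K_c$, such that for each fixed $L$ the following holds with probability at least $1-Ce^{-\gamma L}-o(1)$ as $N\to\infty$. The network has a state $\sigma^\infty$ and a set $V$ of at most $L$ nodes such that
\begin{equation}
F^t(\sigma)_i=\sigma^\infty_i\qquad\text{for all }\sigma\in\{\pm1\}^N,\ \ i\notin V,\ \ t\ge C\ln^2N .
\end{equation}
\end{theorem}

On this event at most $2^L$ states lie on attractors. So the number of attractors and all their periods are bounded in probability, and the longest transient is $O(\ln^2N)$. An initial perturbation of any size, even one chosen with knowledge of the network, heals outside $V$. No assumption is made on the shape or the moments of the threshold distribution.

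The proof, in Appendices \ref{appC} and \ref{appD}, uses no constant nodes. We construct a reference state that is almost fixed, and a small set $U$ outside which every node has a large safety margin. A bound on the weight matrix, valid for all pairs of sets at once, shows that any deviation outside $U$ is repeatedly halved until it vanishes. A count of invariant subcubes then shows that $U$ freezes too, up to finitely many nodes.

Several ingredients adapt known ideas: planting \cite{ACO}, the sequential exploration of bootstrap percolation \cite{JLTV}, discrepancy bounds for sparse matrices \cite{FO}, the shrinking of error sets in expander codes \cite{SS}, and trap spaces \cite{Klarner}. Our counting of subcubes is related to the counting of cycles and fixed points in \cite{ST,Marcus}.

\subsection{Activity above the critical line}

\begin{theorem}\label{active}
For any threshold distribution and any $K>K_c$ there is a $\gamma>0$ such that, for all large $N$, the following has probability at least $\gamma$: on every attractor at least $\gamma N$ nodes change their state.
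\end{theorem}

The proof is in Appendix \ref{appE}. Let $n_{\rm nf}$ be the number of nodes that do not have one common value on all attractors. For large $K_c$, Theorems \ref{freeze} and \ref{active} give
\begin{equation}\label{order}
\lim_{N\to\infty}\frac{\langle n_{\rm nf}\rangle}{N}=0\quad(1\le K\le K_c-K_c^\alpha),\qquad
\liminf_{N\to\infty}\frac{\langle n_{\rm nf}\rangle}{N}>0\quad(K>K_c).
\end{equation}
The quantity $n_{\rm nf}$ refers to infinite time in the quenched network. Hence Theorem \ref{univ} also describes the true transition of these networks. For uniform thresholds, Eq.~(\ref{lambert}) locates that transition to within $h^{4/3+o(1)}$.

\section{Discussion}

We have strengthened the critical line of \cite{Rohlf} in two respects. Its range of universality is now known exactly, and ends at variance $h\sqrt{\pi\ln h}$. Moreover, at large $K_c$ the line is the asymptotic boundary of global freezing in the quenched network, whatever the threshold distribution. Thus the formula for $K_c$ is less universal than was proposed, while its dynamical meaning is much stronger than the annealed approximation can establish.

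Some questions remain open. Theorem \ref{freeze} does not cover the window $K_c-K_c^\alpha<K\le K_c$ or small values of $K_c$, and we have not computed $K_0$. Theorem \ref{active} gives a positive probability only, and says nothing about cycle lengths. Throughout, updates are parallel and thresholds are independent of the wiring.

\appendix

\section{Properties of the damage function}\label{appA}

The sequence $q_j$ is symmetric. It is log-concave, being a convolution of two log-concave sequences, and so it decreases in $|j|$. Put $g_j=q_j+q_{j+1}$ and $b_K(m)=\langle g_{H+m}(K)\rangle$, so that $\lambda(K)=Kb_K(0)$.

\begin{lemma}\label{mono}
For every integer $j$, $\sqrt K\,g_j(K)$ increases with $K$.
\end{lemma}
\begin{proof}
Since $g_{-j-1}=g_j$, take $j\ge0$. The identities $I_j'=I_{j+1}+jI_j/K$ and $I_{j+1}'=I_j-(j+1)I_{j+1}/K$ give $Kg_j'+g_j/2=(j+\frac12)(q_j-q_{j+1})>0$.
\end{proof}

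The next lemma bounds the probability that a node is close to its threshold, using only the value of $K_c$.

\begin{lemma}\label{flat}
Let $\kappa=K_c$ exceed a suitable absolute constant, and put $\eta=10\sqrt{(\ln\kappa)/\kappa}$. For $0<K\le\kappa$ and integers $w\ge0$,
\begin{equation}
P\left(|S_K-H-\tfrac12|<w\right)\le\frac{(1+\kappa^{-1})\,w\cosh(\eta w)}{\sqrt{K\kappa}} .
\end{equation}
\end{lemma}
\begin{proof}
The left side is the sum of $b_K(m)$ over the $w$ values $m=1-w,3-w,\dots,w-1$, which form a symmetric set. By Lemma \ref{mono}, $b_K(m)\le\sqrt{\kappa/K}\,b_\kappa(m)$. It therefore suffices to prove
\begin{equation}\label{sym}
b_\kappa(m)+b_\kappa(-m)\le2\kappa^{-1}(1+\kappa^{-1})\cosh(\eta m).
\end{equation}
Let $\xi=\sqrt{\kappa\ln\kappa}$. For $|m|>\xi$ the right side exceeds 2, so assume $|m|\le\xi$. Evaluate all $q_j$ at $\kappa$.

If $|j|>4\xi$, then $q_{j\pm m}\le P(S_\kappa\ge3\xi)\le\kappa^{-3}$. This is the Chernoff bound with $\langle e^{\theta S_\kappa}\rangle=e^{\kappa(\cosh\theta-1)}$ and $\theta=3\xi/\kappa$.

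If $|j|\le4\xi$, put $r=q_{j+1}/q_j$. The recurrence $q_{l-1}-q_{l+1}=2lq_l/\kappa$ gives $1\le q_{l-1}/q_l\le1+2l/\kappa$ for $l\ge1$. Hence $|\ln r|\le2(|j|+1)/\kappa\le\eta$. Log-concavity gives $q_{j\pm m}\le q_jr^{\pm m}$.

In both cases $q_{j+m}+q_{j-m}\le2q_j\cosh(\eta m)+2\kappa^{-3}$. Add these bounds for $j=H$ and $j=H+1$, average over $H$, and use $b_\kappa(0)=1/\kappa$. This proves (\ref{sym}).
\end{proof}

\section{Asymptotic scaling of $K_c$}\label{appB}

Let $j/h$ and $K/K_*$ stay in compact subsets of $(0,\infty)$. The uniform expansion of $I_j$ for large order (\cite{DLMF}, Eq.~10.41.3) gives
\begin{equation}
q_j(K)=\frac{\exp[\sqrt{K^2+j^2}-K-j\operatorname{arsinh}(j/K)]}{\sqrt{2\pi}\,(K^2+j^2)^{1/4}}\left[1+O(K^{-1})\right]
=\frac{e^{-j^2/2K}}{\sqrt{2\pi K}}\left[1+O\!\left(\frac{\ln^2h}{K}\right)\right].
\end{equation}
Consequently
\begin{equation}\label{loglam}
\ln\lambda_j(K)=\tfrac12\ln\frac{2K}{\pi}-\frac{(j+\frac12)^2}{2K}+O\!\left(\frac{\ln^2h}{K}\right).
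\end{equation}
For $j=h$, the sum of the two explicit terms vanishes at the main term of (\ref{lambert}), and its derivative there is of order $(\ln h)/K$. The error term thus moves the root by $O(\ln h)$, which proves (\ref{lambert}). Equation (\ref{loglam}) also gives, for fixed $x,z>0$,
\begin{equation}\label{power}
\lambda_{\lfloor xh\rfloor}(zK_*)=h^{1-x^2/z+o(1)} .
\end{equation}
We will also use that $\lambda_j$ decreases in $j$ and that $\lambda_0(K)\sim\sqrt{2K/\pi}$ as $K\to\infty$.

\begin{proof}[Proof of Theorem \ref{univ}]
Fix $\delta>0$. By Chebyshev's inequality, $P(H\le(1+\delta)h)\ge\frac12$ for large $h$. Then (\ref{power}) gives $\lambda(zK_*)\to\infty$ for $z>(1+\delta)^2$. Hence $\sup K_c\le(1+o(1))K_*$.

Let $K_-=\min\{K_*,\pi h^4/(2v^2)\}$, which tends to infinity. Fix $z<1$, put $K=zK_-$, and choose $\delta\in(0,\frac12)$ with $z<(1-\delta)^4$. Split the range of $H$ at $\delta h$ and $(1-\delta)h$. Chebyshev's inequality gives
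\begin{equation}
\lambda(K)\le\frac{v\,\lambda_0(K)}{(1-\delta)^2h^2}+\frac{v\,\lambda_{\lfloor\delta h\rfloor}(K)}{\delta^2h^2}+\lambda_{\lfloor(1-\delta)h\rfloor}(K).
\end{equation}
The first term is at most $\sqrt z/(1-\delta)^2+o(1)$, and this constant is below one. In the second, $v\sqrt K/h^2=O(1)$, while Lemma \ref{mono} and (\ref{power}) give $\lambda_{\lfloor\delta h\rfloor}(K)/\sqrt K\le h^{-\delta^2+o(1)}$. The third is at most $h^{1-(1-\delta)^2/z+o(1)}$. So $\lambda(K)<1$ for large $h$, and $\inf K_c\ge(1-o(1))K_-$.

It remains to show that the bounds are attained. The distribution with mean $h$ on the integers adjacent to $h$ has variance at most $\frac14$. The two bounds with $v=1$ give $K_c\sim K_*$ for it.

Suppose now that $K_-<K_*$, so that $v>h$. Put mass $p=(v-1)/(h^2+v-1)\sim v/h^2$ at zero. Put the rest on the integers adjacent to $h/(1-p)$, so that the mean is $h$. The variance is at most $h^2p/(1-p)+\frac14\le v$. Since $\lambda\ge p\lambda_0$, we get $K_c\le(1+o(1))\pi/(2p^2)\sim K_-$.
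\end{proof}

If $P(|H-h|>\delta h)=O(1/h)$ for all $\delta>0$, the upper bound is unchanged. For the lower bound, use $\lambda(zK_*)\le O(1/h)\lambda_0(K_*)+\lambda_{\lfloor(1-\delta)h\rfloor}(zK_*)$, which tends to zero for $z<(1-\delta)^2$.

\section{Construction of the reference state}\label{appC}

A {\em pattern} is a vector $\tau\in\{-1,0,1\}^N$. Its zero entries are the {\em free} nodes. It stands for the subcube $Q(\tau)$ of states that agree with $\tau$ on all other nodes. Define $Y_i(\tau)$ by the same formula as for states, and let $M_i(\tau)$ be the number of free inputs of node $i$. On $Q(\tau)$ the extreme values of $Y_i$ are $Y_i(\tau)\pm M_i(\tau)$. Define a new pattern $T\tau$ by
\begin{equation}
(T\tau)_i=\begin{cases}\sgn Y_i(\tau)&\text{if }|Y_i(\tau)|>M_i(\tau),\\0&\text{otherwise.}\end{cases}
\end{equation}
Then $Q(T\tau)$ is the smallest subcube containing $F(Q(\tau))$. In particular, $T$ preserves inclusion of subcubes.

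Because the weights are symmetric, the law of the pair $(Y_i(\tau),M_i(\tau))$ depends only on the number $n$ of free nodes. These pairs are independent for different $i$. Write
\begin{equation}
p(n,r)=P\big(|Y_i(\tau)|<M_i(\tau)+r\big).
\end{equation}

In this appendix and the next we assume the hypotheses of Theorem \ref{freeze} and set
\begin{equation}
\kappa=K_c,\quad \rho=\sqrt{K\kappa},\quad \epsilon=\kappa^{\alpha-1},\quad
s=\lceil\kappa^{(3\alpha-2)/4}\rceil,\quad y=\frac{12s}{\epsilon},\quad u=\frac y\rho,\quad a_0=\frac s\rho .
\end{equation}
Estimates in $\kappa$ are uniform in $K$ and in the threshold distribution, and $N$ is taken large after $\kappa$. We have $\max\{K,\sqrt\kappa\}\le\rho\le\kappa$ and $y=O(\kappa^{(2-\alpha)/4})$. Since $\alpha>2/3$, it follows that
\begin{equation}\label{small}
u=o(1),\qquad y/\kappa=o(\epsilon),\qquad \eta^2y^2=o(\epsilon).
\end{equation}

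\begin{lemma}\label{free}
For $n\le uN$ and $r\in\{0,s\}$, we have $p(n,r)\le(1-\epsilon/3)\,n/N+2r/\rho$.
\end{lemma}
\begin{proof}
The variable $M=M_i(\tau)$ is binomial with mean $Kn/N\le y$, and is independent of $Y_i(\tau)$. By Poisson approximation, $Y_i(\tau)$ is within $K^2/N$ in total variation of $S_{K(1-n/N)}-H-\frac12$. The event in question is empty when $M+r=0$. So Lemma \ref{flat} gives
\begin{equation}
p(n,r)\le\frac{1+\kappa^{-1}}{\rho\sqrt{1-u}}\big\langle(M+r)\cosh\eta(M+r)\big\rangle+\frac{K^2}{N}\langle M+r\rangle .
\end{equation}
For a binomial variable and nonnegative increasing $f$, $\langle Mf(M)\rangle\le\langle M\rangle\langle f(M+1)\rangle$. Also $\langle\cosh\eta(M+r+1)\rangle=1+O(\eta^2y^2)$, because $\langle M\rangle\le y$, $r\le y$ and $\eta y\to0$. By (\ref{small}),
\begin{equation}
p(n,r)\le(1+o(\epsilon))\,\frac{1+u}{\rho}\left(\frac{Kn}{N}+r\right).
\end{equation}
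Finally, $(1+u)K/\rho=\sqrt{K/\kappa}+y/\kappa\le1-\epsilon/2+o(\epsilon)$.
\end{proof}

The {\em error set} of a state $\sigma$ is $E(\sigma)=\{i:F_i(\sigma)\ne\sigma_i\}$. Let $\sigma^U$ be the pattern obtained from $\sigma$ by freeing a set $U$. Call node $i$ {\em safe} for $U$ if
\begin{equation}
|Y_i(\sigma^U)|\ge M_i(\sigma^U)+s .
\end{equation}
Enlarging $U$ cannot increase $|Y_i|-M_i$, so an unsafe node stays unsafe.

\begin{lemma}\label{ref}
With probability tending to one, there is a state $\sigma$ with error set $E$ such that:

(i) $|E|\le a_0N/8$;

(ii) for each integer $1\le w\le\kappa$, at most $2Nw\cosh(\eta w)/\rho$ nodes have $|Y_i(\sigma)|<w$;

(iii) there is a set $U\supseteq E$ with $|U|\le uN$ for which every node outside $U$ is safe.
\end{lemma}
\begin{proof}
{\em Almost fixed states exist.} Start from the state with all spins $-1$. For fixed $t$, the input neighborhood of a node to depth $t+1$ converges to a Galton--Watson tree with Poisson($K$) offspring. Let $d_t$ be the probability that the root of this tree changes between times $t$ and $t+1$.

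Replace the states of the root's inputs at time $t$ by their states at time $t+1$, one at a time, in an order given by independent uniform labels. On average $Kd_t$ inputs change. Seen from any one of them, the other inputs are again Poisson($K$) in number. They contribute independent fair signs, since the weights are symmetric and independent of the subtrees. Each change therefore alters the output with probability $b_K(0)$, and $d_{t+1}\le\lambda d_t$.

By Markov's inequality, the error set at time $t$ exceeds $\delta N$ with probability at most $(\lambda^t+o(1))/\delta$. Here $\lambda<1$ and $t$ is arbitrary. So for any $\delta>0$, a state with $|E(\sigma)|\le\delta N$ exists with probability tending to one.

{\em Removing the dependence on the state.} Properties (ii) and (iii) depend only on $E$, the thresholds, and the matrix $J_{ij}=c_{ij}\sigma_j$. For a given set $E$, let $\mathcal B(J,E)$ be the event that one of them fails. For each fixed $\sigma$, the matrix $J$ has the same law as $c$. The condition $E(\sigma)=E$ says that $\sigma_i=\sgn(\sum_jJ_{ij}-H_i-\frac12)$ outside $E$, with the opposite sign on $E$. Given $J$ and the thresholds, exactly one $\sigma$ satisfies it. Summing over $\sigma$ gives
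\begin{equation}\label{plant}
\big\langle\#\{\sigma:\ E(\sigma)=E\text{ and (ii) or (iii) fails}\}\big\rangle=P\big(\mathcal B(c,E)\big).
\end{equation}
We show that the right side is at most $e^{-\nu N}$ for all $|E|\le a_0N/8$, with $\nu>0$ independent of $N$ and $E$. We then choose $\delta\le a_0/8$ so small that there are at most $e^{\nu N/2}$ sets of size at most $\delta N$. By (\ref{plant}), with probability tending to one every state with $|E(\sigma)|\le\delta N$ satisfies (i)--(iii), and the lemma follows.

{\em Bounding $P(\mathcal B(c,E))$.} Now $E$ is deterministic and the state is all $+1$. Property (ii) fails with exponentially small probability, by Lemma \ref{flat} and Hoeffding's inequality.

For (iii), start from $U_0=\emptyset$. Let $A_k$ consist of $E$ and the nodes unsafe for $U_k$. If $A_k=U_k$, stop with $U=U_k$. Otherwise add the smallest element of $A_k\setminus U_k$ to form $U_{k+1}$. Until stopping, $U_k\subseteq A_k$. After stopping, keep adding the smallest unused index, so that $U_k$ is defined for all $k$.

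The set $A_k$ is determined by the thresholds, the row sums of $c$, and the columns of $c$ indexed by $U_k$. Given the thresholds and row sums, the columns are exchangeable, and those not yet inspected remain exchangeable at each step. The columns in order of inspection therefore have the same conditional law as the columns in their original order. Hence, for $n_0=\lfloor uN\rfloor$, the number of nodes unsafe for $U_{n_0}$ has law $\Bin(N,p(n_0,s))$.

Lemma \ref{free} gives $p(n_0,s)\le(1-\epsilon/6)u$. If the process has not stopped by step $n_0$, this binomial variable exceeds $n_0-|E|\ge(1-\epsilon/96)uN-1$. That has exponentially small probability.
\end{proof}

\section{Derivation of global freezing}\label{appD}

Put $\Lambda(a)=\ln(2e/a)$ and $\phi(a)=\max\{4\sqrt{Ka\Lambda(a)},\,5\ln\kappa\}$. The function $\phi$ is nondecreasing on $(0,1]$, and $\phi(1)\le6\sqrt\kappa$.

\begin{lemma}\label{disc}
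With probability $1-O(1/N)$, for all $1\le n\le N$ and all $x,z\in\{0,\pm1\}^N$ with at most $n$ non-zero entries each,
\begin{equation}
\sum_{i,j}x_ic_{ij}z_j\le n\,\phi(n/N).
\end{equation}
\end{lemma}
\begin{proof}
Let $a=n/N$. There are at most $e^{2n\Lambda}$ pairs $(x,z)$. For each, the moment generating function of the sum at $\theta$ is at most $\exp[nKa(\cosh\theta-1)]$.

If $Ka\ge\Lambda$, take $\theta=\sqrt{\Lambda/(Ka)}$. Otherwise take $\theta=\max\{1,\ln(\Lambda/(Ka))\}$, in which case $\Lambda\le\ln(2eK)+\theta\le\frac54\theta\ln\kappa$. In both cases $Ka(\cosh\theta-1)\le\Lambda$ and $\theta\phi\ge4\Lambda$. A given pair thus violates the bound with probability at most $e^{-3n\Lambda}$. The total failure probability is at most $\sum_n(n/(2eN))^n=O(1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{freeze}]
Assume the events of Lemmas \ref{ref} and \ref{disc}. Call the reference state $\sigma^*$, with sets $E$ and $U$, and let $\tau_0$ be $\sigma^*$ with $U$ freed. For an arbitrary state $\sigma$, let $A$ and $A'$ be the sets on which $\sigma$ and $F(\sigma)$, respectively, differ from $\sigma^*$. Steps 1 and 2 are deterministic, so they apply to all states at once.

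{\em Step 1: large deviations are halved.} Suppose $|A|=n=aN$ with $a\ge a_0$. For $i\in A'\setminus E$, the sign of $Y_i$ changes from $\sigma_i^*$ to $-\sigma_i^*$. Hence
\begin{equation}
2\sum_{j\in A}\sigma_i^*c_{ij}\sigma_j^*>|Y_i(\sigma^*)| .
\end{equation}
Let $w=\lceil8\phi(a)\rceil$. Fewer than $n/4$ of these nodes have $|Y_i(\sigma^*)|\ge w$. Otherwise, summing over $\lceil n/4\rceil$ of them would contradict Lemma \ref{disc}.

Since $w=O(\sqrt\kappa)$, we have $\cosh(\eta w)=\kappa^{o(1)}$. Since $K\le\rho$ and $\rho a\ge s$, we have $w\le\kappa^{o(1)}\sqrt{\rho a}$. By (ii), the number of nodes with $|Y_i(\sigma^*)|<w$ is at most
\begin{equation}
\kappa^{o(1)}\,\frac{N\sqrt{\rho a}}{\rho}=\kappa^{o(1)}\frac{n}{\sqrt{\rho a}}\le\kappa^{o(1)}\frac{n}{\sqrt s}\le\frac n8 .
\end{equation}
Also $|E|\le n/8$ by (i). Therefore $|A'|\le n/2$, and every trajectory reaches $|A|<a_0N$ within $\log_2N+1$ steps.

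{\em Step 2: small deviations outside $U$ disappear.} Put $D=A\setminus U$ and $D'=A'\setminus U$, and suppose $n=|D|<a_0N$. A node $i\notin U$ is safe and is not in $E$, so $\sgn Y_i(\tau_0)=\sigma^*_i$. Whatever values $\sigma$ takes on $U$,
\begin{equation}
\sigma_i^*Y_i(\sigma)\ge s-2\sum_{j\in D}\sigma_i^*c_{ij}\sigma_j^* .
\end{equation}
For $i\in D'$ the left side is negative, so the sum exceeds $s/2$. In particular, $D'$ is empty if $D$ is.

If $n\ge1$ and $|D'|\ge n/2$, summing over $\lceil n/2\rceil$ nodes of $D'$ gives more than $sn/4$. But $Ka_0\le s$, so $\phi(n/N)\le\phi(a_0)=O(\sqrt s\ln\kappa)<s/4$. This contradicts Lemma \ref{disc}. Hence $|D'|<n/2$.

After $2\log_2N+2$ steps in total, every trajectory is therefore in $Q(\tau_0)$. We have also shown that $\tau_0$ is a {\em trap}, meaning that $Q(T\tau_0)\subseteq Q(\tau_0)$.

{\em Step 3: the trap shrinks.} The patterns $\tau_t=T^t\tau_0$ are nested traps with at most $uN$ free nodes. After $t$ further steps every trajectory is in $Q(\tau_t)$.

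We count all traps with $n\le uN$ free nodes of which exactly $j$ become fixed under $T$. Let $p=p(n,0)$. The probabilities that $(T\tau)_i=+1$ and $(T\tau)_i=-1$ depend only on $n$, and they add up to $1-p$. Summing over the signs of the $N-n$ fixed nodes, the expected number of such traps is
\begin{equation}
\binom Nn\binom nj p^{\,n-j}(1-p)^{N-n+j}=\binom{N-n+j}{j}\,P\big(\Bin(N,p)=n-j\big).
\end{equation}
With $\theta=\epsilon/6$, Lemma \ref{free} gives $Np\le(1-2\theta)n$. The Chernoff bound, with $e^\theta-1\le\theta+\theta^2$, shows that the expression is at most $(e^\theta N)^je^{-\theta^2n}$. Its sum over $0\le j\le\theta^2n/(4\ln N)$ is at most $2e^{-\theta^2n/2}$.

Now sum over $n>L$. Except with probability $Ce^{-\theta^2L/2}$, every trap with $L<n\le uN$ loses more than a fraction $\theta^2/(4\ln N)$ of its free nodes under $T$. For $t>4\theta^{-2}\ln^2N$, the pattern $\tau_t$ then has at most $L$ free nodes. Take these as $V$ for the first such $t$, and take any $\sigma^\infty\in Q(\tau_t)$.
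\end{proof}

\section{Derivation of activity above $K_c$}\label{appE}

\begin{proof}[Proof of Theorem \ref{active}]
Here $\lambda=\lambda(K)>1$. We show that a finite number of forced oscillators excludes all attractors with few active nodes.

Choose $h_0$ with $P(H=h_0)>0$. A {\em clock} is a node $i$ with $H_i=h_0$ and $c_{ii}=-1$ that has exactly $h_0$ other inputs, each of weight $-1$ and each coming from a node without inputs. These source nodes equal $-1$ after one step. From then on $Y_i=-\sigma_i-\frac12$, so the clock flips at every step.

Fix $\ell$ and put $g=\ell(h_0+1)$. Let $X$ count the ordered lists of $g$ distinct nodes that form $\ell$ clocks together with their sources. Then
\begin{equation}
\langle X\rangle\to P(H=h_0)^\ell\,(Ke^{-K}/2)^g>0 .
\end{equation}
Also $X\le(h_0!\,Z)^\ell$, where $Z\sim\Bin(N,K/N)$ counts the self-couplings. Hence $\langle X^2\rangle=O(1)$.

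Condition on a specified list being counted by $X$. The weights into the other $N-g$ nodes, and their thresholds, keep their original law. An attractor with $n$ changing nodes defines a pattern $\tau$ in which those nodes are free and all others have their constant values. On the list, $\tau$ is prescribed, and so $n\ge\ell$.

If $\tau_i=0$, then $(T\tau)_i=0$. If $\tau_i\ne0$, then $(T\tau)_i=\tau_i$ or $M_i(\tau)\ge2$, because a single free input takes both values on the attractor. Put $p=p(n,0)$ and $p'=P(M_i(\tau)\ge2)$. Separating the case of one free input gives
\begin{equation}
p=\lambda n/N+O(n^2/N^2),\qquad p'=O(n^2/N^2),
\end{equation}
with constants depending only on $K$.

Let $\ell\le n\le\gamma N$ with $\gamma$ small. Summing over signs as in Step 3, the conditional expected number of such patterns is at most
\begin{equation}
\binom{N-g}{n-\ell}p^{\,n-\ell}(1-p+2p')^{N-g-n+\ell}
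\le\exp\big\{-n\,[\lambda-1-\ln\lambda-O(\gamma)]\big\}
\end{equation}
for large $N$. We used $n^{n-\ell}/(n-\ell)!\le e^n$ and $\lambda^{n-\ell}\le\lambda^n$. The latter is where $\lambda>1$ is needed.

Choose $\gamma$ so that the bracket is positive. Then choose $\ell$ so that the sum over $n\ge\ell$ is at most $\frac12$. Let $\mathcal G$ be the event that every attractor has more than $\gamma N$ changing nodes. We have shown that $\mathcal G$ has conditional probability at least $\frac12$, so $\langle X\mathbf 1_{\mathcal G}\rangle\ge\langle X\rangle/2$. By the Cauchy--Schwarz inequality,
\begin{equation}
P(\mathcal G)\ge\frac{\langle X\rangle^2}{4\langle X^2\rangle},
\end{equation}
which is bounded away from zero. Decreasing $\gamma$ if necessary completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Kauffman} S. A. Kauffman, J. Theor. Biol. {\bf 22}, 437 (1969).
\bibitem{DP} B. Derrida and Y. Pomeau, Europhys. Lett. {\bf 1}, 45 (1986).
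\bibitem{Kuerten} K. E. K\"urten, Phys. Lett. A {\bf 129}, 157 (1988).
\bibitem{RB} T. Rohlf and S. Bornholdt, Physica A {\bf 310}, 245 (2002).
\bibitem{Rohlf} T. Rohlf, {\em Critical line in random threshold networks with inhomogeneous thresholds}, arXiv:0707.3621.
\bibitem{Szejka} A. Szejka, T. Mihaljev, and B. Drossel, {\em The phase diagram of random threshold networks}, arXiv:0807.0429.
\bibitem{Zanudo} J. G. T. Za\~nudo, M. Aldana, and G. Mart\'inez-Mekler, {\em Boolean threshold networks: virtues and limitations for biological modeling}, arXiv:1011.3848.
\bibitem{Lynch} J. F. Lynch, {\em Dynamics of random Boolean networks}, Conference on Mathematical Biology and Dynamical Systems, University of Texas at Tyler (2005).
\bibitem{Schober} S. Schober and M. Bossert, {\em Analysis of random Boolean networks using the average sensitivity}, arXiv:0704.0197.
\bibitem{Lynch93} J. F. Lynch, {\em A criterion for stability in random Boolean cellular automata}, Ulam Quart. {\bf 2}, 32 (1993).
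\bibitem{Seshadhri} C. Seshadhri, Y. Vorobeychik, J. R. Mayo, R. C. Armstrong, and J. R. Ruthruff, Phys. Rev. Lett. {\bf 107}, 108701 (2011).
\bibitem{ST} B. Samuelsson and C. Troein, Phys. Rev. Lett. {\bf 90}, 098701 (2003).
\bibitem{KPST} S. Kauffman, C. Peterson, B. Samuelsson, and C. Troein, Proc. Natl. Acad. Sci. USA {\bf 101}, 17102 (2004).
\bibitem{Marcus} S. Marcus, A. M. Turner, G. Bunin, and B. Derrida, {\em Fixed points of Boolean networks with sparse connections}, arXiv:2603.01008.
\bibitem{Flyvbjerg} H. Flyvbjerg, J. Phys. A {\bf 21}, L955 (1988).
\bibitem{KMD} V. Kaufman, T. Mihaljev, and B. Drossel, Phys. Rev. E {\bf 72}, 046124 (2005).
\bibitem{MD} M. M\"oller and B. Drossel, {\em Formation of the frozen core in critical Boolean networks}, arXiv:1301.6937.
\bibitem{ACO} D. Achlioptas and A. Coja-Oghlan, in {\em Proc. 49th IEEE Symposium on Foundations of Computer Science} (2008), p.~793.
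\bibitem{JLTV} S. Janson, T. {\L}uczak, T. Turova, and T. Vallier, Ann. Appl. Probab. {\bf 22}, 1989 (2012).
\bibitem{FO} U. Feige and E. Ofek, Random Struct. Algorithms {\bf 27}, 251 (2005).
\bibitem{SS} M. Sipser and D. A. Spielman, IEEE Trans. Inf. Theory {\bf 42}, 1710 (1996).
\bibitem{Klarner} H. Klarner, A. Bockmayr, and H. Siebert, Nat. Comput. {\bf 14}, 535 (2015).
\bibitem{DLMF} F. W. J. Olver {\em et al.} (eds.), {\em NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010).
\end{thebibliography}

\end{document}
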